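\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newcommand\CC{\mathbb{C}}
\newcommand\DD{\mathbb{D}}
\newcommand\RR{\mathbb{R}}
\newcommand\TT{\mathbb{T}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Myrberg phenomenon and Parreau--Widom surfaces]
{Myrberg phenomenon and surfaces of Parreau--Widom type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be an open Riemann surface other than the plane. A covering of $R$ exhibits the Myrberg phenomenon if all its bounded analytic functions come from $R$. We first prove that this phenomenon is absent from all unbranched two-sheeted coverings if and only if $R$ is of Parreau--Widom type. Thus, in Widom's theorem, it is enough to test the characters with values $\pm1$. We then solve the point separation problem of Hayashi and Nakai for lacunary Zalcman domains with small holes, by a necessary and sufficient condition on the centres and the radii. The first result rests on a sharp estimate of the reproducing kernels attached to characters of a given finite order, which we obtain by averaging theta functions.
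\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an open Riemann surface and let $H^\infty(R)$ be its algebra of bounded analytic functions. A {\it character} of $R$ is a homomorphism $\chi$ from $H_1(R,\ZZ)$ to the unit circle $\TT$. We write $H^\infty(R,\chi)$ for the space of bounded multivalued analytic functions which are multiplied by $\chi(\gamma)$ after continuation along a loop $\gamma$. These are the bounded holomorphic sections of a flat line bundle $L_\chi$. For an integer $d\geq2$ we set
$$G_d(R):=\{\chi\text{ : }\chi^d=1\}.$$
This is a compact group, which we equip with its normalized Haar measure.

Unless stated otherwise, coverings are connected, unlimited and unbranched. The two-sheeted coverings $\varpi:R_\chi\to R$ correspond to the characters $\chi\in G_2(R)\setminus\{1\}$. Splitting a function into its even and odd parts, we get
$$H^\infty(R_\chi)\cong H^\infty(R)\oplus H^\infty(R,\chi).$$
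One says that the {\it Myrberg phenomenon} occurs on $R_\chi$ if $H^\infty(R_\chi)=H^\infty(R)\circ\varpi$, that is, if $H^\infty(R,\chi)=\{0\}$.

Myrberg \cite{My} observed this behaviour when infinitely many branch points accumulate at a puncture. Selberg \cite{Se} had shown that bounded functions separate the sheets of a finite branched covering of the unit disc $\DD$ exactly when the branch points satisfy the Blaschke condition; see also Stanton \cite{St}. The {\it point separation problem} asks when the phenomenon occurs over more general surfaces. It has been studied by Hayashi, Nakai, Segawa and Kobayashi \cite{HKN,HN,HNS,Ko1,Ko2}, mostly for special classes of plane domains.

\subsection{Surfaces of Parreau--Widom type}
Suppose that $R$ has a Green function $g$, and let $o\in R$. Let $B(t)$ be the first Betti number of the region $\{g(\cdot,o)>t\}$ and put
$$W(R,o):=\int_0^\infty B(t)\,dt.$$
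The surface is of {\it Parreau--Widom type} if this integral is finite. By Widom's theorem \cite{W2}, this happens if and only if $H^\infty(R,\chi)\neq\{0\}$ for {\it every} character $\chi$. Hence the Myrberg phenomenon never occurs over such a surface. Our first result is the converse, which to our knowledge was not known even for plane domains.

\begin{theor}\label{thsep}
Let $R$ be an open Riemann surface which is not conformally equivalent to $\CC$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $R$ is of Parreau--Widom type.
\item $H^\infty(\widetilde R)$ separates the points of every finite covering $\widetilde R$ of $R$.
\item The Myrberg phenomenon occurs on no two-sheeted covering of $R$.
\item For some $d\geq2$, the set $\{\chi\in G_d(R)\text{ : }H^\infty(R,\chi)\neq\{0\}\}$ has measure greater than $1/2$.
\end{enumerate}
\end{theor}

No assumption is made on the genus or on the regularity of $R$. For an infinitely connected plane domain we obtain a dichotomy (Corollary \ref{coroplane}): the Myrberg phenomenon occurs either on no two-sheeted covering or on almost all of them.

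\subsection{Reproducing kernels}
Let $H^2(R,\chi)$ be the space of holomorphic sections $f$ of $L_\chi$ such that $|f|^2$ has a harmonic majorant, and let $\|f\|_2^2$ be the value at $o$ of the least one. The value at $o$ of its reproducing kernel is
$$k^\chi(o,o)=\sup\{|f(o)|^2\text{ : }f\in H^2(R,\chi),\ \|f\|_2\leq1\}.$$
Theorem \ref{thsep} will follow from the next estimate.

\begin{theor}\label{thkernel}
Let $R$ be a Riemann surface with a Green function, let $o\in R$ and let $d\geq2$. For every character $\psi$ of $R$,
$$\inf_{\chi\in G_d(R)}k^{\psi\chi}(o,o)\leq e^{-W(R,o)}.$$
\end{theor}

The estimate is sharp for $d=2$; see the final remarks. On a finite surface, the character which is extremal in Widom's theory is that of the Blaschke product over the critical points of $g(\cdot,o)$. It has infinite order in general, and so a different argument is needed here. We start from Fay's expression of the kernel as a quotient of two theta functions \cite[Chapter VI]{F}; see also \cite{BC}. We then average this quotient over a coset of $G_d(R)$, with positive weights depending on a parameter. The addition formula shows that the geometric mean of these averages does not depend on the coset.

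\subsection{Zalcman domains}
We now consider one particular covering. Let $1>c_1>c_2>\cdots$ tend to $0$, and let $\Delta_n=\{|z-c_n|\leq r_n\}$, with $r_n>0$, be disjoint discs contained in $\DD\setminus\{0\}$. The domain
\begin{equation}\label{zalcman}
R=\DD\setminus\Big(\{0\}\cup\bigcup_{n\geq1}\Delta_n\Big)
\end{equation}
is called a {\it Zalcman domain} \cite{Z}. Let $\widetilde R$ be a two-sheeted covering of $R$ whose sheets are exchanged around every $\Delta_n$.

Hayashi and Nakai \cite{HN} proved that the irregularity of the origin is sufficient, but not necessary, for the Myrberg phenomenon on $\widetilde R$. For $c_n=2^{-n}$ they showed that a uniqueness theorem for $H^\infty(R)$ at the origin is also sufficient, and they gave a condition under which the phenomenon fails. Hayashi, Kobayashi and Nakai \cite{HKN} proved that the uniqueness theorem is not necessary either. We obtain a necessary and sufficient condition, assuming that for some $q<1$ and $\delta>0$
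\begin{equation}\label{hyp}
c_{n+1}\leq qc_n,\qquad r_n\leq c_n^{1+\delta}\qquad(n\geq1).
\end{equation}
Set
$$\gamma_{nn}:=\log\frac{c_n}{r_n},\qquad \gamma_{nk}:=\log\frac{\max(c_n,c_k)}{|c_n-c_k|}\quad(k\neq n).$$

\begin{theor}\label{thzal}
Let $R$ be a Zalcman domain satisfying \eqref{hyp}. The Myrberg phenomenon fails on $\widetilde R$ if and only if there are $M>0$ and a sequence $(m_n)$ of odd integers, bounded from below, such that
\begin{equation}\label{crit}
\max\Big(0,\ \sum_{k\geq1}\gamma_{nk}m_k\Big)\leq M\log\frac1{c_n}+\sum_{k<n}m_k\log\frac{c_k}{c_n}\qquad(n\geq1).
\end{equation}
\end{theor}

Here are two consequences in the case $c_n=2^{-n}$, $r_n=2^{-n-l_n}$, with $\inf l_n/n>0$. We denote by $[x]_{\rm odd}$ the largest odd integer not exceeding $x$.\\

\noindent{\bf(i)} Suppose that $l_n\geq n^2/6$ for large $n$. The Myrberg phenomenon fails if and only if, for some $M>0$, the sequence
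$$v_0=0,\qquad v_1=M,\qquad v_{n+1}=2v_n-v_{n-1}+[v_n/l_n]_{\rm odd}$$
remains nonnegative.\\

\noindent{\bf(ii)} For $\lambda>0$ let $x_0=0$, $x_1=1$, $x_{n+1}=2x_n-x_{n-1}+\lambda x_n/l_n$, and put
$$\Sigma(\lambda):=\sum_{n\geq1}\frac1{x_{n+1}-x_n}.$$
The Myrberg phenomenon fails if $\Sigma(\lambda)<\infty$ for some $\lambda<1$. It occurs if $\Sigma(\lambda)=\infty$ for some $\lambda>1$.\\

The sufficiency in Theorem \ref{thzal} comes from an infinite product with zeros and poles at the centres. Infinite products have already served to build examples for this problem; see \cite{HN,Ko1}. The main point is the necessity, which says that whenever some bounded function separates the sheets, one of these products does.

Section 2 collects the classical results that we need, together with an averaging lemma for theta functions. Theorem \ref{thkernel} is proved in Section 3 and Theorem \ref{thsep} in Section 4. Section 5 deals with Zalcman domains.

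We adopt two conventions.
\begin{itemize}
\item Zeros and critical points are counted with their multiplicities.
\item $A\lesssim B$ stands for $A\leq CB$, where $C$ may depend on the domain and on the function or sequence under study, but not on the running indices and variables.
\end{itemize}

\section{Preliminaries}

\subsection{Widom's theorems}
We use the following two results.

\smallskip
\noindent{\bf(W1)} \cite{W2}, \cite[Chapter V]{Ha}. For a surface $R$ with a Green function, the following are equivalent: $W(R,o)<\infty$ for one point $o$; $W(R,o)<\infty$ for all $o$; $H^\infty(R,\chi)\neq\{0\}$ for all $\chi$; every flat unitary vector bundle over $R$ has a nonzero bounded holomorphic section. In this case $H^\infty(R)$ separates the points of $R$.

\smallskip
\noindent{\bf(W2)} \cite[\S5]{W1}. Let $R$ be a plane domain bounded by finitely many disjoint circles, let $o\in R$ and let $\chi$ be a character. The function $h$ which maximizes $|h(o)|$ in the unit ball of $H^\infty(R,\chi)$ is unique up to a unimodular constant, and $-\log|h|$ is a finite sum of Green functions of $R$.

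\subsection{Theta functions}
For a symmetric $p\times p$ matrix $\tau$ with $\Im\tau>0$, let
$$\theta(u;\tau)=\sum_{n\in\ZZ^p}\exp(\pi i\,n\cdot\tau n+2\pi i\,n\cdot u),\qquad u\in\CC^p.$$
This function is even and $\ZZ^p$-periodic. If $n\in\ZZ^p$ and $N$ is a symmetric integer matrix, then
\begin{gather}
\theta(u+\tau n;\tau)=e^{-\pi i\,n\cdot\tau n-2\pi i\,n\cdot u}\,\theta(u;\tau),\label{quasi}\\
\theta(u;\tau+N)=\theta(u+\tfrac12\diag N;\tau),\qquad \overline{\theta(u;\tau)}=\theta(\bar u;-\bar\tau).\label{shift}
\end{gather}

Let $X$ be a compact Riemann surface of genus $p\geq1$ with a canonical homology basis $(\alpha_j,\beta_j)$. Let $\omega_1,\dots,\omega_p$ be the holomorphic differentials with $\int_{\alpha_k}\omega_j=\delta_{jk}$, and let $\tau_{jk}=\int_{\beta_k}\omega_j$. The Abel map $\cA(z)=(\int_{z_0}^z\omega_j)_j$ is extended additively to divisors, and $\equiv$ means congruence modulo $\ZZ^p+\tau\ZZ^p$. The following theorems of Jacobi, Abel and Riemann can be found in \cite[Chapters III and VI]{FK}.

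\smallskip
\noindent{\bf(T1)} Every vector of $\CC^p$ is congruent to $\cA(E)$ for some effective divisor $E$ of degree $p$.

\smallskip
\noindent{\bf(T2)} If $\deg E=0$ and $\cA(E)$ is congruent to a real vector, then $E$ is the divisor of a multiplicative meromorphic function whose multipliers are $1$ along the $\alpha_j$ and unimodular along the $\beta_j$.

\smallskip
\noindent{\bf(T3)} There is $\kappa\in\CC^p$ with the following properties. If $E$ is effective of degree $p$, then $z\mapsto\theta(\cA(z)-\cA(E)-\kappa;\tau)$ vanishes identically when $E$ is special, and has divisor $E$ otherwise. Moreover, $\cA(E)\equiv-2\kappa$ for every canonical divisor $E$.

\subsection{Averaging lemma}

\begin{lem}\label{average}
Suppose that $2\Re\tau$ has integer entries. Let $c\in\CC$ and $u\in\CC^p$ be such that $\Theta(x):=c\,\theta(x+u;\tau)$ is positive for all $x\in\RR^p$. Then, for all $x,w\in\RR^p$ and $d\geq2$, there is $\varepsilon\in d^{-1}\ZZ^p$ such that
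$$\Theta(x+w+\varepsilon)\leq\Theta(x+\varepsilon).$$
\end{lem}

\begin{proof}
We may assume that $d$ is prime. There is a positive function on $\RR^p$ of the form
$$\Psi(y)=c'\,\theta\big(y+u';(d-1)\tau\big).$$
Indeed, for $d=2$ take $\Psi=\Theta$. For odd $d$ take $\Psi(y)=\theta(y;i(d-1)\Im\tau)$. This function is positive by Poisson summation, and it has the required form by \eqref{shift}, since $(d-1)\Re\tau$ is an integer matrix. Put
$$S(x,y):=d^{-p}\sum_{\varepsilon\in d^{-1}\ZZ^p/\ZZ^p}\Theta(x+\varepsilon)\Psi(y+\varepsilon)>0.$$
Expand both factors, with summation indices $n$ and $n'$. The average over $\varepsilon$ keeps exactly the terms with $n+n'\in d\ZZ^p$. These pairs are parametrized bijectively by $n=j+(d-1)l$ and $n'=l-j$, where $j,l\in\ZZ^p$. We have
$$n\cdot\tau n+(d-1)\,n'\cdot\tau n'=d\,j\cdot\tau j+d(d-1)\,l\cdot\tau l.$$
This gives the classical addition formula
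$$S(x,y)=cc'\,\theta\big(x-y+u-u';d\tau\big)\;\theta\big((d-1)(x+u)+y+u';d(d-1)\tau\big).$$
Since $S>0$, neither factor vanishes for real $x,y$. Each factor is periodic in $y$, and a change of $x$ only translates it in $y$. Hence
$$\int_{[0,1]^p}\log S(x,y)\,dy$$
does not depend on $x\in\RR^p$. If the conclusion failed, we would have $S(x+w,y)>S(x,y)$ for all $y$, which is a contradiction.
\end{proof}

\section{Kernel estimate}

In the first two subsections, $R$ is the interior of a compact bordered surface $\overline R$ with first Betti number $p\geq1$. We write $\omega$ for the harmonic measure at $o$, we put $W=W(R,o)$, and we set
$$k(\chi):=\sup\Big\{|f(o)|^2\text{ : } f\text{ is a holomorphic section of }L_\chi\text{ on }\overline R,\ \int_{\partial R}|f|^2d\omega\leq1\Big\}.$$

\subsection{The kernel on the double}
Let $X$ be the double of $R$, which has genus $p$. Let $\iota:z\mapsto z^*$ be its anticonformal involution, and let $\rho:X\to\overline R$ be the retraction with $\rho\circ\iota=\rho$. The differential $\Omega=\frac i\pi\partial g(\cdot,o)$ equals $d\omega$ along $\partial R$. It extends to $X$ with simple poles at $o$ and $o^*$ and with no zero on $\partial R$. So its divisor is
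\begin{equation}\label{canon}
Z+Z^*-o-o^*,\qquad Z=\zeta_1+\dots+\zeta_p,
\end{equation}
where the $\zeta_j\in R$ are the critical points of $g(\cdot,o)$. The same count applies to the region $\{g(\cdot,o)>t\}$ for a regular value $t$, and shows that $B(t)$ is the number of $\zeta_j$ in this region. Therefore $W=\sum_jg(\zeta_j,o)$.

Let $\cK(\chi)$ be the space of meromorphic sections of $\rho^*L_\chi$ on $X$ whose divisor is at least $-Z^*$.

\begin{lem}\label{lemK}
If $K\in\cK(\chi)$ is not identically zero, then $K(o)\neq0$, $K(o^*)\neq0$ and
$$k(\chi)=|K(o)|/|K(o^*)|.$$
In particular, $\dim\cK(\chi)\leq1$.
\end{lem}

\begin{proof}
The fibres of $\rho^*L_\chi$ at $z$ and at $z^*$ coincide. So $K^\#(z):=\overline{K(z^*)}$ is a meromorphic section of $L_\chi^{-1}$ on $\overline R$. Its divisor is at least $-Z$, and it equals $\overline K$ on $\partial R$. If $f$ is a holomorphic section of $L_\chi$ on $\overline R$, the only possible pole of $fK^\#\Omega$ in $\overline R$ is $o$. By the residue theorem,
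$$\int_{\partial R}f\overline K\,d\omega=f(o)\overline{K(o^*)}.$$
The choice $f=K$ gives $0<\int|K|^2d\omega=|K(o)||K(o^*)|$. The formula for $k(\chi)$ now follows from the Cauchy--Schwarz inequality, with equality for $f=K$. Finally, evaluation at $o$ is injective on $\cK(\chi)$.
\end{proof}

The next inequality is the easy half of Widom's duality.

\begin{lem}\label{dual}
There is a character $\nu$ such that $k(\chi)\,k(\nu\chi^{-1})\leq e^{-2W}$ for all $\chi$.
\end{lem}

\begin{proof}
Let $b$ be the multivalued analytic function with $|b|=\exp(-\sum_jg(\cdot,\zeta_j))$, and let $\nu$ be its character. Then $|b|=1$ on $\partial R$ and $|b(o)|=e^{-W}$. If $f_1$ and $f_2$ have characters $\chi$ and $\nu\chi^{-1}$, the differential $f_1f_2\Omega/b$ is single-valued and has no pole in $\overline R\setminus\{o\}$. Hence
$$e^{W}|f_1(o)f_2(o)|=\Big|\int_{\partial R}\frac{f_1f_2}{b}\,d\omega\Big|\leq\|f_1\|_{L^2(\omega)}\|f_2\|_{L^2(\omega)}.\qedhere$$
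\end{proof}

\subsection{Theta formula}
The following proposition is a form of Fay's formula \cite[Chapter VI]{F}. We include a proof, because the parametrization of the characters and the positivity of $\Theta$ both matter to us.

\begin{prop}\label{fay}
There are an isomorphism $x\mapsto\chi_x$ of $\RR^p/\ZZ^p$ onto the character group of $R$, a function $\Theta$ satisfying the hypotheses of Lemma \ref{average}, a vector $w\in\RR^p$ and a constant $0<C\leq e^{-W}$ such that
\begin{equation}\label{eqfay}
k(\chi_x)=C\,\frac{\Theta(x+w)}{\Theta(x)},\qquad x\in\RR^p.
\end{equation}
\end{prop}

\begin{proof}
{\it Choice of a basis.} The involution $\iota_*$ changes the sign of the intersection form on $H_1(X,\RR)$. So its two eigenspaces are isotropic, and both have dimension $p$. The map $\rho_*:H_1(X,\ZZ)\to H_1(R,\ZZ)$ is onto. Its kernel is therefore a direct summand of rank $p$, and it contains all cycles $\gamma-\iota_*\gamma$. Thus the kernel is the lattice of anti-invariant cycles. We complete a basis $(\alpha_j)$ of this isotropic summand to a canonical basis $(\alpha_j,\beta_j)$. The cycles $\rho_*\beta_j$ form a basis of $H_1(R,\ZZ)$, and we define
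$$\chi_x(\rho_*\beta_j)=e^{-2\pi ix_j}.$$

Comparing $\alpha$-periods, we find $\overline{\iota^*\omega_j}=-\omega_j$. Consequently
$$\tau_{jk}+\overline{\tau_{jk}}=\int_{\beta_k-\iota_*\beta_k}\omega_j\in\ZZ.$$
We now omit $\tau$ from the notation. By \eqref{shift}, there is $\eta\in\frac12\ZZ^p$ such that
\begin{equation}\label{conj}
\overline{\theta(u)}=\theta(\bar u+\eta),\qquad u\in\CC^p.
\end{equation}
Take the base point of $\cA$ on $\partial R$. Integrating along reflected paths, we have $\cA(z^*)=-\overline{\cA(z)}$. In particular $w:=\cA(o)-\cA(o^*)$ is real.

\smallskip
{\it The formula.} Let $x\in\RR^p$. By (T1), there is an effective divisor $E$ of degree $p$ with $\cA(E)\equiv\cA(Z^*)-x$. For $x=0$ we take $E=Z^*$. By (T2), $E-Z^*$ is the divisor of a section of $\rho^*L_\chi$ for some character $\chi$ of $R$. Multiplication by this section embeds the space of meromorphic functions with divisor at least $-E$ into $\cK(\chi)$. By Lemma \ref{lemK}, $E$ is not special.

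Put $e=-\cA(Z^*)-\kappa$. By (T3) and \eqref{quasi},
$$K_x(z):=\frac{\theta(\cA(z)+e+x)}{\theta(\cA(z)+e)}$$
is a nonzero element of $\cK(\chi_x)$. Its denominator has divisor $Z^*$, so it does not vanish at $o$ or $o^*$. Set $u_0=\cA(o^*)+e$ and $\Theta_0(x)=\theta(x+u_0)$. Lemma \ref{lemK} shows that $\Theta_0$ has no zero in $\RR^p$, and that \eqref{eqfay} holds with $\Theta:=|\Theta_0|$ and some $C>0$.

\smallskip
{\it The form of $\Theta$.} By \eqref{conj}, $\theta(\cA(z)-\bar e-\eta)$ is the complex conjugate of $\theta(\cA(z^*)+e)$. So its divisor is $Z$, and (T1) and (T3) give $\bar e+\eta\equiv\cA(Z)+\kappa$. Since the divisor \eqref{canon} is canonical,
$$\bar u_0+\eta-u_0\equiv\cA(Z+Z^*-o-o^*)+2\kappa\equiv0.$$
By \eqref{conj} and \eqref{quasi}, there are $n\in\ZZ^p$ and a constant $C_1$ such that
$$\overline{\Theta_0(x)}=C_1e^{-2\pi i\,n\cdot x}\,\Theta_0(x),\qquad x\in\RR^p.$$
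As $\Theta_0$ is continuous and has no real zero, $\Theta_0/|\Theta_0|=C_2e^{\pi i\,n\cdot x}$. This function is periodic, so $n=2l$ with $l\in\ZZ^p$. Using \eqref{quasi} again, we get $\Theta(x)=c\,\theta(x+u_0+\tau l)$ for some constant $c$, as required.

\smallskip
{\it The constant.} By \eqref{eqfay}, the mean of $\log k$ over the character group equals $\log C$. By Lemma \ref{dual}, this mean is at most $-W$.
\end{proof}

\subsection{Proof of Theorem \ref{thkernel}}
For a finite bordered surface, Proposition \ref{fay} and Lemma \ref{average} give
\begin{equation}\label{finite}
\min_{\chi\in G_d(R)}k(\psi\chi)\leq e^{-W}.
\end{equation}
This also holds when $p=0$, since both sides are then equal to $1$.

In the general case, exhaust $R$ by an increasing sequence of relatively compact regions $R_N\ni o$ with analytic boundary, such that $R\setminus R_N$ has no compact component. Then $H_1(R_N,\ZZ)$ is a direct summand of $H_1(R,\ZZ)$, so every element of $G_d(R_N)$ extends to an element of $G_d(R)$. Restriction to $R_N$ does not increase the $H^2$ norm. By \eqref{finite},
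$$\inf_{\chi\in G_d(R)}k^{\psi\chi}(o,o)\leq e^{-W(R_N,o)}\qquad\text{for all }N.$$
The Green functions $g_N$ of $R_N$ increase to $g$. Hence $\{g(\cdot,o)>t\}$ is the increasing union of the regions $\{g_N(\cdot,o)>t\}$, and its homology is the direct limit of theirs. So $B(t)\leq\liminf_NB_N(t)$, where $B_N(t)$ are the corresponding Betti numbers. Fatou's lemma gives $W(R,o)\leq\liminf_NW(R_N,o)$, and the theorem follows. \hfill$\Box$

\section{Point separation}

For $\chi\in G_d(R)$ and $z\in R$, let
$$s(\chi,z):=\sup\{|f(z)|\text{ : }f\in H^\infty(R,\chi),\ |f|\leq1\}.$$
By Montel's theorem on the universal covering, $s$ is upper semicontinuous on $G_d(R)\times R$. Multiplying sections, we get
\begin{equation}\label{mult}
s(\chi\chi',z)\geq s(\chi,z)\,s(\chi',z).
\end{equation}
The set
$$\Gamma_d:=\{\chi\in G_d(R)\text{ : }H^\infty(R,\chi)\neq\{0\}\}$$
is a Borel set and is stable under multiplication. Since its elements have finite order, it is a subgroup.

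\subsection*{Proof of Theorem \ref{thsep}}
The implication (a)$\Rightarrow$(b) is contained in Widom's work. Indeed, the direct image on $R$ of a flat unitary line bundle over $\widetilde R$ is a flat unitary vector bundle. By (W1), $\widetilde R$ is of Parreau--Widom type and $H^\infty(\widetilde R)$ separates its points. Clearly (b) implies (c). Condition (c) means that $\Gamma_2=G_2(R)$, which gives (d).

Suppose that (d) holds. If $R$ is simply connected, then it is the disc and (a) holds. Otherwise $G_d(R)$ is not trivial, so $\Gamma_d$ contains a character $\chi\neq1$. The $d$-th power of a nonzero element of $H^\infty(R,\chi)$ is a nonconstant bounded analytic function. Hence $R$ has a Green function.

For each $\chi\in\Gamma_d$, the zeros of $s(\chi,\cdot)$ form a discrete set. By Fubini's theorem, there is $o\in R$ such that $s(\chi,o)>0$ for almost every $\chi\in\Gamma_d$. Choose $c>0$ so small that
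$$E:=\{\chi\in G_d(R)\text{ : }s(\chi,o)\geq c\}$$
has measure greater than $1/2$. For every $\chi\in G_d(R)$ the sets $E$ and $\chi E^{-1}$ must meet, so $\chi$ is a product of two elements of $E$. By \eqref{mult},
$$k^\chi(o,o)\geq s(\chi,o)^2\geq c^4,\qquad\chi\in G_d(R).$$
Theorem \ref{thkernel} with $\psi=1$ now gives $W(R,o)\leq4\log(1/c)<\infty$. \hfill$\Box$

\begin{coro}\label{coroplane}
Let $R$ be an infinitely connected plane domain which is not of Parreau--Widom type. Then the Myrberg phenomenon occurs on $R_\chi$ for almost every $\chi\in G_2(R)$.
\end{coro}

\begin{proof}
Suppose that $\Gamma_2$ has positive measure. By Steinhaus' theorem it is an open subgroup, and hence it is closed. Since $G_2(R)$ is infinite, $\Gamma_2\neq\{1\}$, so $H^\infty(R)$ contains a nonconstant function $F$. We may assume that $\infty\in R$ and $F(\infty)=0$. For $a,b\notin R$, the multivalued function
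$$F(z)\sqrt{(z-a)(z-b)}$$
is bounded on $R$, so its character belongs to $\Gamma_2$. Let $R_N\ni\infty$ be an exhaustion as in the proof of Theorem \ref{thkernel}. Each complementary component of $R_N$ contains a point outside $R$, so the restrictions of these characters generate $G_2(R_N)$. Thus $\Gamma_2$ is dense, and $\Gamma_2=G_2(R)$. This contradicts Theorem \ref{thsep}.
\end{proof}

\section{Zalcman domains}

From now on $R$ is given by \eqref{zalcman} and satisfies \eqref{hyp}. We have $\widetilde R=R_\chi$, where $\chi\in G_2(R)$ equals $-1$ around every $\Delta_n$. The components of $R\cap(0,1)$ will be called {\it gaps}. Put $t_n=\log(1/c_n)$. Then $\gamma_{nn}\geq\delta t_n$, and for $k\neq n$
\begin{equation}\label{gamma}
0<\gamma_{nk}\lesssim q^{|n-k|},\qquad\log|1-c_k/c_n|=(t_n-t_k)^+-\gamma_{nk}.
\end{equation}

\subsection{Two lemmas}

\begin{lem}\label{growth}
Let $a_n\geq0$, and suppose that for large $n$
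$$a_n\lesssim1+\frac1{\gamma_{nn}}\sum_{k\leq n}(t_n-t_k+1)\,a_k.$$
Then $a_n=O(c_n^{-\varepsilon})$ for every $\varepsilon>0$.
\end{lem}

\begin{proof}
Since $t_n-t_k\geq(n-k)\log(1/q)$, the sums $\sum_{k\leq n}(t_n-t_k+1)e^{-\varepsilon(t_n-t_k)}$ are bounded. Let $A_n=\max_{k\leq n}a_kc_k^\varepsilon$. As $\gamma_{nn}\to\infty$, we get $a_nc_n^\varepsilon\leq C+A_n/2$ for large $n$. Hence $(A_n)$ is bounded.
\end{proof}

The correction argument in the next proof is classical in Chebyshev approximation. For extremal functions with at most one zero per gap in Denjoy domains, see \cite{CSYZ}.

\begin{lem}\label{extremal}
If $H^\infty(R,\chi)\neq\{0\}$, then its unit ball contains a function $h$ such that $|h|$ tends to $1$ at every circle $\partial\Delta_n$, all zeros of $h$ lie in the gaps, and each gap contains at most one zero.
\end{lem}

\begin{proof}
Let $o=-1/2$. Dividing by a power of $z-o$, we see that $s(\chi,o)>0$. For large $N$, let $R_N=R\cap\{|z|>\eta_N\}$, where $\eta_N$ belongs to the gap between $\Delta_{N+1}$ and $\Delta_N$. Let $h_N$ be the extremal function given by (W2) on $R_N$. Then $|h_N(o)|\geq s(\chi,o)$. The function $\overline{h_N(\bar z)}$ has the same character, so by uniqueness the zeros of $h_N$ are symmetric with respect to $\RR$.

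Map the upper half of $R_N$ conformally onto the upper half-plane, sending $o$ to $\infty$, and reflect. We obtain a conformal map $\varphi$ of $R_N$ onto the complement, in the sphere, of finitely many compact real intervals. Suppose that $h_N$ has two zeros $x,x'$ which are either nonreal and conjugate, or in the same gap. Then
$$Q=(\varphi-\varphi(x))(\varphi-\varphi(x'))$$
is positive on $\partial R_N$. If instead $h_N$ has a negative zero $x$, the same is true of one of the functions $Q=\pm(\varphi-\varphi(x))$. In both cases $h_N(1-\varepsilon/Q)$ is analytic and agrees with $h_N$ at $o$. For small $\varepsilon>0$ its norm is less than $1$, which contradicts extremality. So the zeros of $h_N$ lie in the gaps, at most one in each.

A subsequence of $(h_N)$ converges to some $h\in H^\infty(R,\chi)$ with $h(o)\neq0$. By Hurwitz's theorem, the zeros of $h$ are as stated. Fix a thin annulus $V\subset R$ with inner boundary $\partial\Delta_n$, such that its outer circle lies in $R$ and contains no zero of $h$. Let $\omega_V$ be the harmonic measure of the outer circle. On $V$, the function $-\log|h_N|$ is bounded by $C\omega_V$ plus at most two Green functions of $V$, with $C$ independent of $N$ for large $N$. This bound passes to the limit, a Green function disappearing if its pole tends to $\partial V$. Hence $|h|\to1$ at $\partial\Delta_n$.
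\end{proof}

\subsection{Proof of the necessity in Theorem \ref{thzal}}
Let $h$ be as in Lemma \ref{extremal}. Put $u=-\log|h|\geq0$ on $R$ and $u=0$ on the discs $\Delta_n$. The Riesz measure of $u$ in $\DD\setminus\{0\}$ is
$$\mu=\sum_n\sigma_n-\sum_{h(x)=0}\delta_x,$$
where $\sigma_n$ is a positive measure on $\partial\Delta_n$. Since $h$ changes sign around $\Delta_n$, the mass $a_n$ of $\sigma_n$ belongs to $\frac12+\ZZ$.

We first bound the masses. By Jensen's formula,
\begin{equation}\label{jensen}
\frac1{2\pi}\int_0^{2\pi}u(re^{is})\,ds=\int\log^+\frac{|\zeta|}r\,d\mu(\zeta)+O\Big(\log\frac1r\Big),\qquad r\to0.
\end{equation}
Let $\beta=(1-q)/2$. For large $n$, the annulus $V_n=\{||z|-c_n|<\beta c_n\}$ meets no disc other than $\Delta_n$, and it contains at most two zeros of $h$. So, for $\beta c_n/2<r<\beta c_n$, the mean of $u$ on the circle $|z-c_n|=r$ is at least $(a_n-2)\log(r/r_n)$. Here $\log(r/r_n)\geq\gamma_{nn}/2$ for large $n$. Since $u\geq0$, we deduce from \eqref{jensen} that
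$$(a_n-2)\gamma_{nn}\lesssim\frac1{c_n^2}\int_{V_n}u\,dA\lesssim t_n+\sum_{k\leq n}(t_n-t_k+1)\,a_k.$$
By Lemma \ref{growth}, $a_n=O(c_n^{-\varepsilon})$ for every $\varepsilon>0$.

In particular $\int|\zeta|^{1/2}d|\mu|(\zeta)<\infty$. The difference $u(z)-\int\log|1-\zeta/z|\,d\mu(\zeta)$ is therefore harmonic in $\DD\setminus\{0\}$. By \eqref{jensen}, the mean of its modulus on $|z|=r$ is $O(r^{-1/2})$. So its expansion at $0$ contains no negative powers, and
\begin{equation}\label{hadamard}
u(z)=\int\log\Big|1-\frac\zeta z\Big|\,d\mu(\zeta)+O\Big(\log\frac1{|z|}\Big),\qquad z\to0.
\end{equation}

We now move $\mu$ to the centres. For a zero $x$ of $h$, let $c(x)$ be a centre which minimizes $|\log(x/c(x))|$. Let $b_n\in\{0,1,2\}$ be the number of zeros with $c(x)=c_n$, and set
$$m_n:=2(a_n-b_n).$$
These are odd integers, and $m_n\geq-3$. For $\zeta\in\partial\Delta_k$ we have, uniformly in $n$,
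$$\log^+\frac{|\zeta|}{c_n}=\log^+\frac{c_k}{c_n}+O(c_k^\delta),\qquad
\log\Big|1-\frac\zeta{c_n}\Big|=\log\Big|1-\frac{c_k}{c_n}\Big|+O(c_k^\delta),$$
the second estimate being for $n\neq k$. Since $\sum_ka_kc_k^\delta<\infty$, moving the measures $\sigma_k$ causes bounded errors. Each gap contains at most one zero, so
\begin{equation}\label{move1}
\sum_x\Big|\log^+\frac x{c_n}-\log^+\frac{c(x)}{c_n}\Big|\leq t_n.
\end{equation}
If $c(x)=c_k\neq c_n$, then $|\log(x/c_n)|\geq|t_n-t_k|/2$. Hence, both for $y=x$ and for $y=c(x)$, we have $\log|1-y/c_n|=\log^+(y/c_n)+O(q^{|n-k|/2})$. Therefore
\begin{equation}\label{move2}
\sum_{c(x)\neq c_n}\Big|\log\Big|1-\frac x{c_n}\Big|-\log\Big|1-\frac{c(x)}{c_n}\Big|\Big|\leq t_n+O(1).
\end{equation}
Finally, if $c(x)=c_n$, then $-\log|1-x/c_n|\leq\gamma_{nn}$, because $x\notin\Delta_n$.

Take $r=c_n$ in \eqref{jensen}. By \eqref{move1},
$$0\leq\frac12\sum_{k<n}m_k(t_n-t_k)+O(t_n).$$
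Next, take the mean of \eqref{hadamard} over $\partial\Delta_n$, where $u=0$. By \eqref{move2},
\begin{align*}
0&=-a_n\gamma_{nn}+\int_{\DD\setminus\Delta_n}\log\Big|1-\frac\zeta{c_n}\Big|\,d\mu(\zeta)+O(t_n)\\
&\leq-\frac12m_n\gamma_{nn}+\frac12\sum_{k\neq n}m_k\log\Big|1-\frac{c_k}{c_n}\Big|+O(t_n).
\end{align*}
In view of \eqref{gamma}, these two inequalities give \eqref{crit} when $M$ is large enough. \hfill$\Box$

\subsection{Proof of the sufficiency in Theorem \ref{thzal}}
Denote the right-hand side of \eqref{crit} by $v_n$. Since $(m_n)$ is bounded from below, \eqref{gamma} gives
\begin{equation}\label{naive}
\gamma_{nn}m_n\leq v_n+O(1).
\end{equation}
By Lemma \ref{growth}, $|m_n|=O(c_n^{-\varepsilon})$ for every $\varepsilon>0$. Increasing $M$ preserves \eqref{crit}. So we may assume that $M$ is an integer, and that $(-1)^M$ is the value of $\chi$ on a circle close to $\TT$. The product
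$$P(z):=z^M\prod_{k\geq1}\Big(1-\frac{c_k}z\Big)^{-m_k}$$
is analytic and has no zero in $R$, and $\sqrt P$ has character $\chi$. It remains to show that $U=-\log|P|$ is bounded from below on $R$.

Clearly $U$ is bounded on $\TT$. On $\partial\Delta_n$ we have, by \eqref{gamma},
$$U=v_n-\sum_k\gamma_{nk}m_k+O\Big(c_n^\delta\sum_k|m_k|\min(1,c_k/c_n)\Big).$$
The error term is bounded, so \eqref{crit} gives $U\geq-C$ on all these circles.

We next consider the segment $(-1,0)$. The piecewise linear function
$$v(t)=Mt^++\sum_km_k(t-t_k)^+$$
is nonnegative on $\RR$, since $v(t_n)=v_n\geq0$. The convolution of $t^+$ with the positive function $e^t/(1+e^t)^2$ is $\log(1+e^t)$. Convolving $v$ with this function, we get
$$M\log(1+e^t)+\sum_km_k\log(1+c_ke^t)\geq0.$$
Hence $U(-e^{-t})\geq-M\log2$ for $t>0$.

Finally, on the circles $|z|=\sqrt q\,c_n$ we have
$$|U(z)|\lesssim t_n+\sum_k|m_k|(c_k/|z|)^{1/8}\lesssim|z|^{-1/8}.$$
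Apply the minimum principle to $U+\varepsilon\Re z^{-1/4}$ on the part of $R\setminus(-1,0)$ which lies outside such a circle. Letting $n\to\infty$ and then $\varepsilon\to0$, we conclude that $U$ is bounded from below. \hfill$\Box$

\subsection{The dyadic case}
We prove the statements (i) and (ii) of the introduction. After division by $\log2$, condition \eqref{crit} reads
\begin{equation}\label{dyadic}
\max\Big(0,\ l_nm_n+\sum_{k\neq n}\frac{\gamma_{nk}}{\log2}\,m_k\Big)\leq v_n,
\end{equation}
where now $v_0=0$, $v_1=M$ and $v_{n+1}-2v_n+v_{n-1}=m_n$. If $M$ is increased by $M'$ and the $m_n$ are kept fixed, then $v_n$ increases by $M'n$. So errors of size $O(n)$ in \eqref{dyadic} are harmless. In particular, by \eqref{naive}, if the Myrberg phenomenon fails we can arrange that
\begin{equation}\label{simple}
v_n\geq0,\qquad m_n\leq v_n/l_n\qquad(n\geq1).
\end{equation}

\begin{proof}[Proof of \rm(i)]
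Suppose that \eqref{simple} holds. By induction, the sequence defined in (i) with the same $M$ dominates $(v_n)$, and its second differences dominate $(m_n)$. So it is nonnegative.

Conversely, suppose that the sequence in (i) is nonnegative, and let $m_n=[v_n/l_n]_{\rm odd}$. Then $-1\leq m_n\leq6v_n/n^2$ for large $n$. The second difference of $n^3$ is $6n$, so induction gives $v_n=O(n^3)$ and $m_n=O(n)$. The sum over $k\neq n$ in \eqref{dyadic} is therefore $O(n)$, and Theorem \ref{thzal} applies.
\end{proof}

\begin{proof}[Proof of \rm(ii)]
Put $y_n=x_{n+1}-x_n$. This sequence is positive and increasing.

Let $\lambda<1$ and $\Sigma(\lambda)<\infty$. Take $M>2\Sigma(\lambda)$, and define $m_n=[\lambda v_n/l_n]_{\rm odd}$ recursively. Let $M_n=M-2\sum_{k=1}^n1/y_k>0$. We claim that $v_{n+1}-v_n\geq M_ny_n$. This is clear for $n=0$. If it holds for all smaller indices, then $v_n\geq M_{n-1}x_n$ and
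$$v_{n+1}-v_n\geq M_{n-1}\Big(y_{n-1}+\frac{\lambda x_n}{l_n}\Big)-2=M_ny_n.$$
Thus $(v_n)$ increases and $m_n\geq-1$. Moreover
$$1<\frac{v_{n+1}}{v_n}\leq2-\frac{v_{n-1}}{v_n}+\frac1{l_n},$$
which forces $v_{n+1}/v_n\to1$. Hence $\sum_{k\neq n}2^{-|n-k|}v_k/l_k=o(v_n)$. Since $l_nm_n\leq\lambda v_n$, condition \eqref{dyadic} holds for large $n$. It holds for all $n$ once $M$ is increased.

Now suppose that \eqref{simple} holds, and let $\lambda>1$. Since $m_n$ is odd, either $m_n\leq-1$ or $m_n\geq1$. In both cases
$$\lambda v_n/l_n-m_n\geq\eta:=\min(1,\lambda-1).$$
The Wronskian $D_n=x_{n+1}v_n-x_nv_{n+1}$ satisfies $D_0=0$ and $D_n-D_{n-1}=x_n(\lambda v_n/l_n-m_n)$. As $x_k^2-x_{k-1}^2\leq2x_ky_n$ for $k\leq n$, we obtain
$$D_n\geq\eta\sum_{k\leq n}x_k\geq\frac{\eta\,x_n^2}{2y_n}.$$
Since $x_{n+1}\lesssim x_n$ for $n\geq1$, it follows that
$$\Sigma(\lambda)\lesssim\sum_{n\geq1}\frac{D_n}{x_nx_{n+1}}=\sum_{n\geq1}\Big(\frac{v_n}{x_n}-\frac{v_{n+1}}{x_{n+1}}\Big)\leq M.$$
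So the Myrberg phenomenon cannot fail when $\Sigma(\lambda)=\infty$.
\end{proof}

\subsection*{Remarks}
We end with some examples and comments.\\

{\bf(i)} Theorem \ref{thkernel} is sharp for $d=2$. Let $R=\DD\setminus\{z_j\}$, where $(z_j)$ is a Blaschke sequence of distinct nonzero points. Then $W(R,0)=\sum_j\log(1/|z_j|)$. Every $\chi\in G_2(R)$ is the character of the square root of a Blaschke product over a subset of $\{z_j\}$. Hence $k^\chi(0,0)\geq e^{-W(R,0)}$.\\

{\bf(ii)} Let $c_n=2^{-n}$ and $r_n=2^{-\alpha n^2}$ for large $n$. If $\alpha\leq1/2$, then \eqref{dyadic} holds with $m_n=1$. If $\alpha>1/2$, choose $\lambda>1$ such that $\lambda/l_n\leq2/n^2$ for large $n$. Comparison with $n^2$ gives $y_n=O(n)$, so $\Sigma(\lambda)=\infty$. Thus the Myrberg phenomenon occurs exactly when $\alpha>1/2$.\\

{\bf(iii)} Theorem \ref{thzal} says nothing about Zalcman domains which do not satisfy \eqref{hyp}. We also do not know whether Corollary \ref{coroplane} extends to surfaces of infinite genus. For these, Theorem \ref{thsep} shows that the Myrberg phenomenon occurs either on no two-sheeted covering or on at least half of them.

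\end{document}
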